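\documentclass[11pt]{article}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\en}{\bar{\mathcal{E}}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dBL}{d_{BL}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\def\les{\lesssim}

\begin{document}
\title{A Necessary and Sufficient Condition for the Invariance Principle for Planar Brownian Motion in Random Scenery}
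\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the integral of a stationary random potential along planar Brownian motion satisfies an invariance principle on the scale $(n\log n)^{1/2}$ if and only if the Dirichlet energy of the potential on large squares obeys a weak law of large numbers. Neither ergodicity nor finite variance is assumed. As applications, a central limit theorem for a short-range scenery implies the invariance principle, and a quenched invariance principle holds for sceneries with finite variance whose maximal correlations tend to zero at any rate.
\end{abstract}

\section{Introduction}

This paper is concerned with the large time behavior of $\int_0^tV(B_s)ds$, where $B$ is a Brownian motion in the plane and $V$ is an independent stationary potential. We ask for which $V$ an invariance principle holds.

The lattice model goes back to Kesten and Spitzer \cite{KS}. For a planar walk in a centered i.i.d.\ scenery $\xi$ with finite variance, Bolthausen \cite{Bo} obtained an annealed invariance principle on the scale $(n\log n)^{1/2}$. Guillotin-Plantard, Poisat and dos Santos \cite{GPS} proved it for almost every scenery when $\E\{\xi_0^2(\log^+|\xi_0|)^\chi\}<\infty$ for some $\chi>0$. Cohen and Conze \cite{CC} proved it for almost every path of the walk, and also treated moving averages and some sceneries of algebraic origin.

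In the continuum, the theorem of Kipnis and Varadhan \cite{KV} applies to every centered ergodic potential in $L^2$ whose power spectrum satisfies $\int\hat R(\xi)|\xi|^{-2}d\xi<\infty$. This settles short-range potentials when $d\geq3$. Mixing potentials in $d=1$ are treated in \cite{PP}. When $d=2$ and $\hat R(0)>0$ the integral diverges, and the results we know of concern special potentials: piecewise constant i.i.d.\ ones in R\'emillard and Dawson \cite{RD}, and Gaussian or Poissonian ones with finite range of dependence in Gu and Bal \cite{GB}. The authors of \cite{GB} expected their theorem to remain true for all sufficiently mixing potentials. The general theory of reversible processes does not decide this question. When the variance is $n$ times a slowly varying function, the standard normal limit may fail \cite{ZWV}, although it implies the functional limit when it holds \cite{PU}.

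We give a necessary and sufficient condition in $d=2$, assuming only stationarity and a moment of arbitrarily small order. The condition involves the scenery alone: the rescaled functional converges in law exactly when the normalized Dirichlet energy of $V$ on large squares does. The limit is then a Brownian motion whose variance, possibly random, is the limiting energy. From this we obtain the statement expected in \cite{GB} under the mixing condition considered there, with no rate of mixing, with two moments only, and for almost every scenery. We also show that ergodicity together with an integrable covariance, which is enough when $d\geq 3$, is not enough when $d=2$.

The proof combines the martingale approximation of \cite{KV} with the superadditivity of Dirichlet energies, a standard tool in stochastic homogenization \cite{DM,AKM}. Correctors cut off near the diffusive scale are also used for superdiffusive limits in \cite{ABK,Ng}, together with quantitative information on the environment. Here no such information is available. We rely on the fact that a function in $H^1(\R^2)$ is bounded up to a logarithmic loss \cite{BG}. Consequently, once the energy is evenly spread among squares of side $\sqrt n/\log n$, the Brownian motion averages it by time $n$, however it is distributed inside each square. For the converse we use the equation satisfied by the characteristic function.

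Section \ref{sec:2} contains the statements. We prove the criterion in section \ref{sec:3} and apply it to sceneries with finite variance in section \ref{sec:4}. Section \ref{sec:5} discusses what is left open, and three technical lemmas are deferred to an appendix.

Throughout, $Q_N=(-N/2,N/2)^2$, all squares are open with sides parallel to the axes, and $q_t$ is the density of $B_t$. We write $\Pb_B^x,\E_B^x$ for probability and expectation over the Brownian motion alone, started from a point or a law $x$. The symbol $\avg$ denotes an arithmetic mean, and $a\les b$ means $a\leq Cb$ with $C$ independent of the scales involved.

\section{Problem setup and main results}
\label{sec:2}

Let $V$ be a jointly measurable stationary real random field on $\R^2$, independent of the standard Brownian motion $B$. Our standing assumption is
\begin{equation}
\E\{\|V\|_{L^2(Q_1)}^\gamma\}<\infty\quad\text{for some }\gamma>0.
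\label{eq:moment}
\end{equation}
Let $h:[3,\infty)\to[1,\infty)$ be nondecreasing with $h(n\log n)/h(n)\to1$. By iteration,
\begin{equation}
h(n(\log n)^c)/h(n)\to1\quad\text{for every }c\in\R.
\label{eq:h}
\end{equation}
The main example is $h(n)=\log n$, while $h=1$ corresponds to the degenerate case of \cite{GB}. For real $n\geq3$ we set
\begin{equation*}
a(n)=(nh(n))^{\frac12},\qquad X_n(t)=\frac1{a(n)}\int_0^{nt}V(B_s)ds.
\end{equation*}

For a square $Q$, let $G_Q$ be the Dirichlet Green function of $-\frac12\Delta$. Given $F\in L^2(Q)$, let $w_Q=G_QF\in H_0^1(Q)$, extended by zero, and define the energy and the energy density
\begin{equation*}
\En_F(Q)=\int_Q|\nabla w_Q|^2dx=2\int_{Q\times Q}G_Q(x,y)F(x)F(y)dxdy,\qquad \en_F(Q)=\frac{\En_F(Q)}{|Q|}.
\end{equation*}
The quantity that governs $X_n$ is
\begin{equation}
Y_n=\frac{\En_V(Q_{\sqrt n})}{nh(n)}.
\end{equation}

We denote by $W$ a standard one-dimensional Brownian motion and by $\W_y$ the law of $\sqrt yW$ on $\C([0,1])$. Weak convergence is metrized by $\dBL(\mu,\mu')=\sup|\int\Phi\, d\mu-\int\Phi\, d\mu'|$, where $\Phi$ ranges over the $1$-Lipschitz functions bounded by $1$. Our main result is the following.

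\begin{theorem}
\label{thm:main}
Assume \eqref{eq:moment}. As $n\to\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X_n(1)$ converges in law;
\item[(ii)] $Y_n$ converges in law to a finite random variable $Y$;
\item[(iii)] $X_n$ converges weakly in $\C([0,1])$.
\end{enumerate}
When they hold, the limit in (iii) is $\sqrt YW$ with $W$ independent of $Y$, and
\begin{equation}
\dBL\big(\mathrm{Law}(X_n\,|\,V),\W_{Y_n}\big)\to0\quad\text{in probability.}
\label{eq:inprob}
\end{equation}
In particular, for a constant $\sigma\geq0$, each of $X_n(1)\Rightarrow N(0,\sigma^2)$ and $X_n\Rightarrow\sigma W$ is equivalent to $Y_n\to\sigma^2$ in probability.
\end{theorem}

\begin{theorem}
\label{thm:as}
Assume \eqref{eq:moment}. If $Y_n\to\sigma^2$ almost surely, then for almost every $V$ we have $X_n\Rightarrow\sigma W$ in $\C([0,1])$ under $\Pb_B^0$.
\end{theorem}

In the remaining statements $h(n)=\log n$, and $V$ has mean zero and finite variance. Its covariance is $R(x)=\E\{V(x)V(0)\}$, and its power spectrum is $\hat R(\xi)=\int R(x)e^{-i\xi x}dx$, understood as a distribution if necessary. For $\phi\in L^1\cap L^2$ we write
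\begin{equation*}
S_r(\phi)=\frac1r\int_{\R^2}V(x)\phi(x/r)dx.
\end{equation*}

\begin{theorem}
\label{thm:white}
Suppose that $\hat R$ is bounded and is continuous at $0$, as is the case when $R\in L^1$. If $S_r(\phi)\Rightarrow N(0,\hat R(0)\|\phi\|_2^2)$ as $r\to\infty$ for every $\phi\in C_c^\infty$, then $Y_n\to\hat R(0)/\pi$ in probability. Hence $X_n\Rightarrow(\hat R(0)/\pi)^{1/2}W$.
\end{theorem}

Let $\F_A$ be the $\sigma$-algebra generated by the restriction of $V$ to $A$, and let
\begin{equation*}
\rho(r)=\sup\{|Cor(\eta,\zeta)|:\ \eta\in L^2(\F_A),\ \zeta\in L^2(\F_{A'}),\ d(A,A')\geq r\}.
\end{equation*}

\begin{theorem}
\label{thm:mixing}
Suppose that $\rho(r)\to0$ as $r\to\infty$. Then $\Sigma=\lim_{N\to\infty}N^{-2}\E\{(\int_{Q_N}Vdx)^2\}$ exists, and for almost every $V$ we have $X_n\Rightarrow(\Sigma/\pi)^{1/2}W$ in $\C([0,1])$ under $\Pb_B^0$.
\end{theorem}

When $R\in L^1$ we have $\Sigma=\hat R(0)$. The Gaussian and Poissonian potentials of \cite{GB} have $\rho(r)=0$ for large $r$, so Theorem \ref{thm:mixing} contains the planar case of \cite[Theorem 2.1]{GB} and makes it quenched. Unlike the lattice result of \cite{GPS}, it requires neither independence nor a moment beyond the second.

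Two natural strengthenings of these theorems are false.

\begin{proposition}
\label{prop:examples}
(a) Let $R\in L^1$ be any continuous covariance with $\hat R(0)>0$. There is a centered stationary $V$ with covariance $R$ and moments of all orders, mixing in the sense of ergodic theory, for which $X_n(1)$ does not converge to any normal law, degenerate or not.

(b) The converse of Theorem \ref{thm:as} fails. There is a bounded stationary $V$ such that $X_n\Rightarrow0$ under $\Pb_B^0$ for almost every $V$, while $\limsup Y_n>0$ almost surely.
\end{proposition}

\section{General stationary case}
\label{sec:3}

We begin with the properties of the energy that will be used. Since $\int\nabla w_Q\cdot\nabla\varphi=2\int F\varphi$ for $\varphi\in H^1_0(Q)$,
\begin{equation}
\En_F(Q)^{\frac12}=\sup\Big\{2\int F\varphi\,dx:\ \varphi\in C_c^\infty(Q),\ \|\nabla\varphi\|_2\leq1\Big\}.
\label{eq:var}
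\end{equation}
So $\En_F(Q)^{1/2}$ is a norm in $F$, is nondecreasing in $Q$, and is $\les|Q|^{1/2}\|F\|_{L^2(Q)}$. If $T_i\subset Q$ are disjoint squares and $v=\sum_iw_{T_i}$, then $\int\nabla w_Q\cdot\nabla v=2\int Fv=\int|\nabla v|^2$, and therefore
\begin{equation}
\En_F(Q)-\sum_i\En_F(T_i)=\|\nabla(w_Q-v)\|_2^2\geq0.
\label{eq:super}
\end{equation}
By Jensen's inequality and stationarity, it follows that
\begin{equation}
\E\{e^{-\beta\en_V(Q_{kN})}\}\leq\E\{e^{-\beta\en_V(Q_N)}\}\qquad(\beta>0,\ k=1,2,\ldots).
\label{eq:mono}
\end{equation}

Comparison with a disc gives $0\leq G_{Q_N}(x,y)\leq\pi^{-1}\log(2N/|x-y|)$. Let $\tau_\delta$ be the exit time from $Q_\delta$ and $\nu_\delta$ the law of $B_{\tau_\delta}$ under $\Pb_B^0$. For $\delta<L$,
\begin{equation}
\sup_y\int G_{Q_L}(x,y)\nu_\delta(dx)\leq\frac1\pi\log\frac{4L}\delta.
\label{eq:potential}
\end{equation}
Indeed, by the strong Markov property and the symmetry of $G_{Q_L}-G_{Q_\delta}$, the integral equals $\E_B^y\{G_{Q_L}(B_{\tau_\delta},0)\}$, and $|B_{\tau_\delta}|\geq\delta/2$.

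Finally, let $U_n(x)=na(n)^{-1}V(\sqrt nx)$. By Brownian scaling, given $V$, the process $X_n$ has the law of $\int_0^\cdot U_n(B_s)ds$. Moreover
\begin{equation}
\en_{U_n}(Q)=\frac{\en_V(\sqrt nQ)}{h(n)},\qquad\en_{U_n}(Q_L)=\frac{h(L^2n)}{h(n)}Y_{L^2n}.
\label{eq:scaling}
\end{equation}
By \eqref{eq:moment} and the Borel--Cantelli lemma, $\|V\|_{L^2(z+Q_1)}\leq|z|^{3/\gamma}$ for all but finitely many $z\in\Z^2$. Hence, with $\kappa=2+3/\gamma$, almost surely and for every $L$,
\begin{equation}
\|U_n\|_{L^2(Q_L)}\leq n^\kappa\quad\text{for all large }n.
\label{eq:poly}
\end{equation}

\subsection{Deterministic potentials}

For $U\in L^2_{loc}$, let $\Law_\delta(U)$ be the law on $\C([0,1])$ of $\int_0^\cdot U(B_s)ds$ when $B_0$ has law $\nu_\delta$, and let $\Law_0(U)$ be its law when $B_0=0$. For an even integer $m$, we call the squares $m^{-1}(z+(0,1)^2)$, $z\in\Z^2$, the $m$-tiles. When $L$ is an integer, $(Lm)^2$ of them partition $Q_L$ up to a null set.

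\begin{proposition}
\label{prop:det}
Let $U_k\in L^2_{loc}$, let $y_k\geq0$ be bounded, and let $m_k\to\infty$ be even integers. Suppose that for every $L\in\{1,2,4,\ldots\}$, with $T$ ranging over the $m_k$-tiles in $Q_L$,
\begin{equation}
\frac{\log(2+\|U_k\|_{L^2(Q_L)})}{m_k^2}\to0,\qquad\en_{U_k}(Q_L)-y_k\to0,\qquad\avg_T\,(y_k-\en_{U_k}(T))^+\to0.
\label{eq:hyp}
\end{equation}
Then $\dBL(\Law_\delta(U_k),\W_{y_k})\to0$ for every $\delta\in(0,1)$.
\end{proposition}

To move the starting point to the origin, let $\omega_\delta(f)$ be the modulus of continuity of $f$ on $[0,1]$ at distance $\delta$, and put
\begin{align*}
r_\delta(U)&=\E_B^0\Big\{2\wedge\sup_{t\leq\tau_\delta}\Big|\int_0^tU(B_s)ds\Big|\Big\},\\
\epsilon_\delta(y)&=\E\{2\wedge\sqrt y\,\omega_\delta(W)\}+2\Pb_B^0(\tau_\delta>\delta).
\end{align*}
Since $\tau_\delta$ has the law of $\delta^2\tau_1$, we have $\epsilon_\delta(y)\to0$ as $\delta\to0$, uniformly for bounded $y$.

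\begin{lemma}
\label{lem:start}
$\dBL(\Law_0(U),\W_y)\leq3\dBL(\Law_\delta(U),\W_y)+r_\delta(U)+\epsilon_\delta(y)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Passing to subsequences, we may assume $y_k\to y$. We drop the index $k$, fix $L$, and write $D=Q_L$, $\tau=\tau_L$, $w=G_DU$ and $w_T=G_TU$. Constants may depend on $L,\delta,y$. By \eqref{eq:potential}, Lemma \ref{lem:ito} applies with $\nu=\nu_\delta$. It gives
\begin{equation}
\int_0^{t\wedge\tau}U(B_s)ds=w(B_0)-w(B_{t\wedge\tau})+\int_0^{t\wedge\tau}\nabla w(B_s)\cdot dB_s.
\label{eq:decomp}
\end{equation}

\emph{Step 1: localization of the corrector.} By \eqref{eq:super}, $\avg_T\en_U(T)\leq\en_U(D)$. Together with \eqref{eq:hyp}, this gives $\avg_T|\en_U(T)-y|\to0$. Call $T$ good if $\en_U(T)\leq y+1$. The proportion of good tiles tends to $1$. Set
\begin{equation*}
v=\sum_{T\text{ good}}w_T,\qquad g=\sum_{T\text{ good}}\en_U(T)1_T.
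\end{equation*}
Then $\|g-y\|_{L^1(D)}\to0$, and by \eqref{eq:super},
\begin{equation}
\|\nabla(w-v)\|_2^2=\En_U(D)-\int_Dg\,dx\to0.
\label{eq:wv}
\end{equation}

\emph{Step 2: the boundary terms.} Let $\Lambda=2+\|U\|_{L^2(D)}$ and $p=4\log(m\Lambda)$, so that $p=o(m^2)$ and $e^{-p/2}=(m\Lambda)^{-2}$. On a good tile $\|\nabla w_T\|_2\les m^{-1}$, and $\|\nabla w_T\|_4\les\Lambda$ by \eqref{eq:L4}. Since $w_T$ vanishes on $\partial T$, \eqref{eq:osc} yields $\|v\|_\infty\les\sqrt p/m\to0$. Applying \eqref{eq:cap} to $w-v$ and using \eqref{eq:wv}, we conclude that $\sup_{t\leq\tau}|w(B_t)|\to0$ in probability.

\emph{Step 3: the quadratic variation.} The function $f=|\nabla v|^2-g$ has mean zero on every tile, with $\|f\|_{L^1(T)}\les m^{-2}$ and $\|f\|_{L^2(T)}\les\Lambda^2$. For $\varphi\in C_c^\infty(D)$, \eqref{eq:dual} and the Cauchy--Schwarz inequality give
\begin{equation*}
\Big|\int_Df\varphi\,dx\Big|\les\frac{\sqrt p}{m^2}\sum_T\|\nabla\varphi\|_{L^2(T)}\les\frac{\sqrt p}m\|\nabla\varphi\|_2.
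\end{equation*}
So $\En_f(D)\to0$ by \eqref{eq:var}. Now write
\begin{equation*}
|\nabla w|^2-y=f+(g-y)+(|\nabla w|^2-|\nabla v|^2).
\end{equation*}
The last two terms tend to zero in $L^1(D)$ by Step 1. We use \eqref{eq:occ} for them and \eqref{eq:max} for $f$, and obtain
\begin{equation*}
\sup_{t\leq\tau}\Big|\int_0^t|\nabla w(B_s)|^2ds-yt\Big|\to0\quad\text{in probability.}
\end{equation*}

Let $B^1$ be the first coordinate of $B$. The continuous martingale $\int_0^{t\wedge\tau}\nabla w(B_s)\cdot dB_s+\sqrt y(B^1_t-B^1_{t\wedge\tau})$ has quadratic variation tending to $yt$ in probability, so it converges weakly to $\sqrt yW$. By \eqref{eq:decomp} and Step 2,
\begin{equation*}
\limsup_k\dBL(\Law_\delta(U_k),\W_y)\leq2\Pb_B^{\nu_\delta}(\tau_L\leq1).
\end{equation*}
We finish by letting $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}]
Under $\Pb_B^0$, let $X(t)=\int_0^tU(B_s)ds$ and $\tilde X(t)=X(\tau_\delta+t)-X(\tau_\delta)$. The law of $\tilde X$ is $\Law_\delta(U)$, and $|X(t)-\tilde X((t-\tau_\delta)^+)|\leq\sup_{s\leq\tau_\delta}|X(s)|$. Hence
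\begin{equation*}
\dBL(\Law_0(U),\Law_\delta(U))\leq r_\delta(U)+\E_B^0\{2\wedge\omega_\delta(\tilde X)\}+2\Pb_B^0(\tau_\delta>\delta).
\end{equation*}
The function $\frac12(2\wedge\omega_\delta)$ is $1$-Lipschitz and bounded by $1$. So the last two terms add up to at most $\epsilon_\delta(y)+2\dBL(\Law_\delta(U),\W_y)$.
\end{proof}

\subsection{Tightness of the energy}

\begin{proposition}
\label{prop:tight}
If $X_n(1)$ is tight as $n\to\infty$, then so is $Y_n$.
\end{proposition}

\begin{proof}
Write $U=U_n$, and for $\alpha\in(0,1]$ define the stationary field
\begin{equation*}
u(x)=\int_0^\infty e^{-t}\,\E_B^x\Big\{\exp\Big(i\alpha\int_0^tU(B_s)ds\Big)\Big\}dt,\qquad|u|\leq1.
\end{equation*}
By Duhamel's formula, $u=1+i\alpha(1-\frac12\Delta)^{-1}(Uu)$. The integrals converge absolutely because the local $L^2$ norms of $U$ grow at most polynomially. Thus $u$ is continuous, belongs to $H^2_{loc}$, and solves
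\begin{equation}
\tfrac12\Delta u=u-1-i\alpha Uu.
\label{eq:FK}
\end{equation}
Since $U$ is real, $\frac12\Delta|u|^2=|\nabla u|^2+2|u|^2-2\,\mathrm{Re}\,u$. Testing against a cutoff function bounds $\int_{Q_1}|\nabla u|^2$ by an absolute constant $C_0$. By stationarity, $\E\{\int_Q|\nabla u|^2\}\leq C_0|Q|$ for every square $Q$. Interior $H^2$ regularity for \eqref{eq:FK} also gives $\|\nabla u\|_{L^4(Q_1)}\les1+\|U\|_{L^2(Q_2)}$.

For each $t>0$, the family $X_n(t)=a(nt)a(n)^{-1}X_{nt}(1)$ is tight. Also $\E\{|u(0)-1|\}\leq\int_0^\infty e^{-t}\E\{2\wedge\alpha|X_n(t)|\}dt$. Therefore $\limsup_n\E\{|u(0)-1|\}\to0$ as $\alpha\to0$.

Let $\ell=1/\log n$ and $T=Q_\ell$. Given $\eps>0$, the preceding bounds and \eqref{eq:poly} allow us to fix $\alpha$ and $K\geq 1$ such that, for large $n$, with probability at least $1-\eps$,
\begin{equation*}
|u(0)-1|\leq\tfrac14,\qquad\|\nabla u\|_{L^2(T)}\leq K\ell,\qquad\|\nabla u\|_{L^4(T)}\leq Kn^\kappa.
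\end{equation*}
We work on this event and take $p=(4\kappa+2)\log n$, so that $\sqrt p\,\ell\to0$ and $e^{-p/2}=n^{-2\kappa-1}$. By \eqref{eq:osc}, $\osc_Tu=o(1)$, so $|u|\geq\frac12$ on $T$ for large $n$. For $\varphi\in C_c^\infty(T)$ we may then test \eqref{eq:FK} against $\varphi/u$:
\begin{equation*}
i\alpha\int U\varphi=\int\Big(1-\frac1u\Big)\varphi+\frac12\int\frac{\nabla u\cdot\nabla\varphi}u-\frac12\int\frac{\nabla u\cdot\nabla u}{u^2}\varphi.
\end{equation*}
Let $\|\nabla\varphi\|_2\leq1$. The first term on the right is $O(\ell^2)$ by Poincar\'e's inequality. The second is at most $K\ell$ in modulus. By \eqref{eq:dual}, the third is $\les\sqrt pK^2(\ell^2+n^{-1})=o(\ell)$. Hence \eqref{eq:var} gives $\en_U(T)\leq16K^2/\alpha^2$ for large $n$.

By \eqref{eq:scaling} and \eqref{eq:h}, $Y_{n/(\log n)^2}$ is tight. As $n/(\log n)^2$ takes all large values, so is $Y_n$.
\end{proof}

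\subsection{Convergence in law}

We call a sequence $n_k\to\infty$ \emph{stable} if there are powers of two $m_k$ such that, with $n=n_k$ and $m=m_k$,
\begin{equation}
\frac{\log n}{m^2}\to0,\qquad\E\{e^{-\en_{U_n}(Q_{1/m})}\}-\E\{e^{-\en_{U_n}(Q_m)}\}\to0.
\label{eq:stable}
\end{equation}

\begin{proposition}
\label{prop:stable}
If $Y_n$ is tight as $n\to\infty$, then \eqref{eq:inprob} holds along every stable sequence.
\end{proposition}

\begin{proof}
All limits are taken along the sequence. Fix $L\in\{1,2,4,\ldots\}$, and let $z=\en_{U_n}(Q_L)$ and $z_T=\en_{U_n}(T)$ for the $m$-tiles $T\subset Q_L$. Put $\psi(s)=e^{-s}-1+s\geq0$. Since $\avg_Tz_T\leq z$,
\begin{equation*}
e^{-z}\avg_T\psi(z_T-z)\leq\avg_Te^{-z_T}-e^{-z}.
\end{equation*}
Eventually $L$ divides $m$, so by \eqref{eq:mono} and \eqref{eq:stable} the expectation of the right side tends to zero. The variable $z$ is tight by \eqref{eq:scaling}, and $|s|\leq\eps+C_\eps\psi(s)$ for every $\eps>0$. It follows that
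\begin{equation*}
\Delta_L:=\avg_{T\subset Q_L}|\en_{U_n}(T)-\en_{U_n}(Q_L)|\to0\quad\text{in probability.}
\end{equation*}
Recall that $Y_n=\en_{U_n}(Q_1)$. Averaging over the tiles in $Q_1$ shows that $|\en_{U_n}(Q_L)-Y_n|\leq\Delta_1+L^2\Delta_L$. With \eqref{eq:poly}, we see that the three limits in \eqref{eq:hyp} hold in probability for $y_k=Y_{n_k}$.

Every subsequence has a further subsequence along which they hold almost surely for all $L$. We apply Proposition \ref{prop:det} to those indices for which $Y_n\leq K$, and then let $K\to\infty$ using tightness. This proves that for each $\delta\in(0,1)$,
\begin{equation}
\E\{\dBL(\Law_\delta(U_n),\W_{Y_n})\}\to0.
\label{eq:delta}
\end{equation}

By stationarity of $V$, the annealed law of the functional does not depend on the law of $B_0$. So \eqref{eq:delta} implies
\begin{equation*}
\E\{r_\delta(U_n)\}\leq\E\{2\wedge\omega_\delta(X_n)\}+2\Pb_B^0(\tau_\delta>\delta)=\E\{\epsilon_\delta(Y_n)\}+o(1).
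\end{equation*}
Lemma \ref{lem:start} now gives $\limsup\E\{\dBL(\Law_0(U_n),\W_{Y_n})\}\leq2\limsup\E\{\epsilon_\delta(Y_n)\}$. By tightness the right side vanishes as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=m(n)$ be the least power of two with $m\geq\log n$.

Assume (ii). By \eqref{eq:scaling} and \eqref{eq:h}, both $\en_{U_n}(Q_{1/m})$ and $\en_{U_n}(Q_m)$ converge in law to $Y$, so every sequence is stable. Proposition \ref{prop:stable} gives \eqref{eq:inprob}, and hence (iii) with limit $\sqrt YW$. Clearly (iii) implies (i).

Assume (i), and let $\chi$ be the characteristic function of the limit. By Proposition \ref{prop:tight}, $Y_n$ is tight. We shall place $n$ between two stable scales. Define
\begin{equation*}
g_\beta(j)=\E\{\exp(-\beta\en_{U_n}(Q_{m^j}))\},\qquad j\in\Z.
\end{equation*}
This lies in $[0,1]$ and is nonincreasing in $j$ by \eqref{eq:mono}. Using \eqref{eq:h}, choose integers $J=J(n)\to\infty$ so slowly that $h(m^{\pm4J}n)\sim h(n)$ and $\log(m^{\pm4J}n)\sim\log n$. By telescoping, there are odd integers $-2J<j^-<0<j^+<2J$ with
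\begin{equation*}
g_1(j^\pm-1)-g_1(j^\pm+1)\leq1/J.
\end{equation*}
Set $n^\pm=m^{2j^\pm}n$. By \eqref{eq:scaling}, $\en_{U_{n^\pm}}(Q)=c^\pm\en_{U_n}(m^{j^\pm}Q)$, where $c^\pm=h(n)/h(n^\pm)\to1$. Also $\sup_{y\geq0}|e^{-cy}-e^{-y}|\to0$ as $c\to1$. Thus, along any sequence $n\to\infty$, both $n^+$ and $n^-$ are stable, with the same $m$. Proposition \ref{prop:stable} yields, for each $\beta>0$,
\begin{equation*}
g_\beta(j^\pm)=\E\{e^{-\beta Y_{n^\pm}}\}+o(1)=\E\{e^{i\sqrt{2\beta}X_{n^\pm}(1)}\}+o(1)\to\chi(\sqrt{2\beta}).
\end{equation*}
Since $g_\beta(j^+)\leq\E\{e^{-\beta Y_n}\}\leq g_\beta(j^-)$, we obtain $\E\{e^{-\beta Y_n}\}\to\chi(\sqrt{2\beta})$. With tightness, this proves (ii).

If the limit in (i) is $N(0,\sigma^2)$, the limiting Laplace transform is $e^{-\beta\sigma^2}$, so $Y=\sigma^2$. This gives the last assertion.
\end{proof}

\subsection{Almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm:as}]
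We verify \eqref{eq:hyp} almost surely for $U_n$, with $y=\sigma^2$ and $m=m(n)$ as above. The first two limits follow from \eqref{eq:poly} and \eqref{eq:scaling}. The third is trivial if $\sigma=0$, so let $0<\eps<1\wedge\sigma^2$.

Call $x\in\R^2$ $r$-regular if $\en_V(x+Q_N)\geq(\sigma^2-\eps)h(N^2)$ for all $N\geq r$. By the ergodic theorem for $\R^2$, the proportion of points of $Q_N$ that are not $r$-regular converges almost surely, as $N\to\infty$, to a random variable $\pi_r$. It is nonincreasing in $r$, and $\E\{\pi_r\}\to0$ by hypothesis. So $\pi_r\to0$ almost surely.

For a tile $T$, the square $\sqrt nT$ has side $M=\sqrt n/m$. Suppose that the concentric square of side $\eps M$ contains an $r$-regular point $x$. Then $x+Q_{(1-\eps)M}\subset\sqrt nT$, and monotonicity of the energy and \eqref{eq:h} give
\begin{equation*}
\en_{U_n}(T)\geq(1-\eps)^2(\sigma^2-\eps)-o(1),
\end{equation*}
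uniformly over such $T$. The remaining tiles in $Q_L$ form a proportion at most $\eps^{-2}\pi_r+o(1)$. Letting $n\to\infty$, then $r\to\infty$, then $\eps\to0$ proves the third limit. By Proposition \ref{prop:det}, almost surely $\dBL(\Law_\delta(U_n),\W_{\sigma^2})\to0$ for all $\delta\in(0,1)$.

It remains to bound $r_\delta(U_n)$. Almost surely $K=\sup_{n\geq3}Y_n<\infty$. Let $\delta_j=2^{-j}\delta$ for $0\leq j\leq J$, where $J$ is such that $\delta_J\sqrt n\in[2,4)$. By \eqref{eq:scaling}, $\En_{U_n}(Q_{\delta_j})\leq K\delta_j^2$. The strong Markov property, \eqref{eq:potential} and \eqref{eq:max} give, for $j<J$,
\begin{equation*}
\Pb_B^0\Big(\sup_{\tau_{\delta_{j+1}}\leq t\leq\tau_{\delta_j}}\Big|\int_{\tau_{\delta_{j+1}}}^tU_n(B_s)ds\Big|>\sqrt{\delta_j}\Big)\les K\delta_j.
\end{equation*}
For the initial piece, $\E_B^0\{\int_0^{\tau_{\delta_J}}|U_n(B_s)|ds\}\leq a(n)^{-1}\int G_{Q_4}(0,y)|V(y)|dy\to0$. Summing over $j$, we get $\limsup_nr_\delta(U_n)\les\sqrt\delta+K\delta$. The theorem follows from Lemma \ref{lem:start} by letting $\delta\to0$.
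\end{proof}

\section{Finite variance case}
\label{sec:4}

In this section $h(n)=\log n$, and $V$ is centered with finite variance. We shall use the following property: there are constants $C_V,\Sigma$ such that, for all $\phi\in L^1\cap L^2$,
\begin{equation}
\sup_{r>0}\E\{S_r(\phi)^2\}\leq C_V\|\phi\|_2^2,\qquad\lim_{r\to\infty}\E\{S_r(\phi)^2\}=\Sigma\|\phi\|_2^2.
\label{eq:second}
\end{equation}
Under \eqref{eq:second}, the energy is close to a logarithmic average of squared local means of $V$. Define
\begin{equation*}
\Xi_t(x)=4\pi S_{\sqrt t}(q_1(x-\cdot))^2=4\pi t\,(q_t*V)(\sqrt tx)^2,\qquad A_{t,M}=\frac1{M^2}\int_{Q_M}\Xi_t(x)dx,
\end{equation*}
and
\begin{equation*}
Z_n=\frac1{\pi\log n}\int_1^nA_{t,\sqrt{n/t}}\,\frac{dt}t.
\end{equation*}
Since $\|q_1\|_2^2=1/(4\pi)$, we have $\E\{\Xi_t(x)\}\leq C_V$, and $\E\{\Xi_t(x)\}\to\Sigma$ as $t\to\infty$.

\begin{lemma}
\label{lem:heat}
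If \eqref{eq:second} holds, then $\E\{(\sqrt{Y_n}-\sqrt{Z_n})^2\}\les1/\log n$. In particular, $\E\{Y_n\}\to\Sigma/\pi$.
\end{lemma}

\begin{proof}
Let $Q=Q_{\sqrt n}$, let $\tau$ be the exit time from $Q$, and let $P_t$ be the semigroup killed at $\tau$. With norms in $L^2(Q)$,
\begin{equation*}
(n\log n)Y_n=4\int_0^\infty\|P_tV\|^2dt,\qquad(n\log n)Z_n=4\int_1^n\|q_t*V\|^2dt.
\end{equation*}
By the triangle inequality, it suffices to show that each of
\begin{equation*}
\int_0^1\|P_tV\|^2dt,\qquad\int_n^\infty\|P_tV\|^2dt,\qquad\int_1^n\|q_t*V-P_tV\|^2dt
\end{equation*}
has expectation $O(n)$. For the first, $P_t$ is a contraction. For the second, \eqref{eq:second} gives the bound $C_V\int_n^\infty\mathrm{Tr}P_{2t}\,dt$, which is a constant times $n$ by scaling. For the third, the kernel $q_t(x-\cdot)-P_t(x,\cdot)$ lies between $0$ and $1/t$, and has mass $\Pb_B^x(\tau\leq t)$. Since $\int_Q\Pb_B^x(\tau\leq t)dx\les\sqrt{nt}$, \eqref{eq:second} gives a bound of order $\int_0^n\sqrt{n/t}\,dt=2n$.
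\end{proof}

\subsection{Sceneries with a white noise limit}

\begin{proof}[Proof of Theorem \ref{thm:white}]
We have $\E\{S_r(\phi)^2\}=(2\pi)^{-2}\int\hat R(\xi/r)|\hat\phi(\xi)|^2d\xi$, so \eqref{eq:second} holds with $\Sigma=\hat R(0)$. By density, the assumed convergence extends to $\phi\in L^1\cap L^2$, and by linearity it holds jointly for finitely many $\phi$. Hence the finite dimensional distributions of $\Xi_t$ converge to those of $\zeta^2$, where $\zeta$ is the centered stationary Gaussian field with covariance $\Sigma e^{-|x|^2/4}$. The means converge as well, so $\Xi_t(0)$ is uniformly integrable as $t\to\infty$. With $x_j=(j,0)$, we obtain
\begin{equation*}
\lim_{t\to\infty}\E\Big\{\Big|\frac1J\sum_{j=1}^J\Xi_t(x_j)-\Sigma\Big|\Big\}=\E\Big\{\Big|\frac1J\sum_{j=1}^J\zeta(x_j)^2-\Sigma\Big|\Big\}\les J^{-\frac12}.
\end{equation*}
Replacing $\Xi_t(x)$ by $J^{-1}\sum_j\Xi_t(x+x_j)$ in the definition of $A_{t,M}$ changes it by $O(J/M)$ in $L^1(\Pb)$. By stationarity, $\E\{|A_{t,M}-\Sigma|\}\to0$ as $t$ and $M$ both tend to infinity.

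For fixed $K$, the ranges $t\leq K$ and $t\geq n/K$ contribute $O(\log K/\log n)$ to $\E\{Z_n\}$. Therefore $Z_n\to\Sigma/\pi$ in $L^1(\Pb)$. We conclude by Lemma \ref{lem:heat} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Mixing sceneries}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
By Theorem \ref{thm:as}, it suffices to prove that $\Sigma$ exists and that $Y_n\to\Sigma/\pi$ almost surely.

\emph{Step 1: the mean.} The first part of \eqref{eq:second} follows from Lemma \ref{lem:rosenthal}, applied to the integrals of $V\phi(\cdot/r)$ over unit cells. For the second we use a theorem of Bradley \cite{Br}: a centered, square integrable stationary field on $\Z^2$ with $\rho(r)\to0$ has a continuous spectral density. For $\eta_z=\int_{z+Q_1}Vdx$, this provides a continuous $f$ with
\begin{equation*}
\E\Big\{\Big(\sum_zc_z\eta_z\Big)^2\Big\}=\int_{[-\pi,\pi]^2}f(\xi)\Big|\sum_zc_ze^{iz\xi}\Big|^2\frac{d\xi}{(2\pi)^2}.
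\end{equation*}
Take $c_z=r^{-1}\phi(z/r)$ with $\phi\in C_c^\infty$. By the first part of \eqref{eq:second}, $\sum c_z\eta_z-S_r(\phi)\to0$ in $L^2(\Pb)$. The measure against which $f$ is integrated has mass $\sum c_z^2\to\|\phi\|_2^2$. It concentrates at $0$, because the discrete gradient of $c$ tends to zero in $\ell^2$. By density, \eqref{eq:second} holds with $\Sigma=f(0)$. The choice $\phi=1_{Q_1}$ identifies this with the constant in the theorem. By Lemma \ref{lem:heat}, $\E\{Y_n\}\to\Sigma/\pi$.

\emph{Step 2: truncation.} Let $\Theta=\|V\|_{L^2(Q_2)}$ and $\mu_N=\E\{(\Theta\wedge N)^4\}$. Fix $b>1$ and let $N\geq2$ run over the powers of $b$. Summing two geometric series,
\begin{equation}
\sum_NN^2\,\Pb(\Theta>N)\leq\sum_NN^{-2}\mu_N\les\E\{\Theta^2\}<\infty.
\label{eq:summable}
\end{equation}
Subdivide $Q_N$ dyadically down to cells $c$ with side in $[1,2)$. Each $\Theta_c=\|V\|_{L^2(c)}$ is stochastically dominated by $\Theta$. On the cell $c$, define
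\begin{equation*}
g(x)=\E\{V(x)1_{\Theta_c>N}\},\qquad F(x)=V(x)1_{\Theta_c\leq N}+g(x).
\end{equation*}
Then $F1_c$ is centered and $\F_c$-measurable, with $\E\{\|F\|_{L^2(c)}^2\}\les1$ and $\E\{\|F\|_{L^2(c)}^4\}\les\mu_N$.

We have $\|g\|_{L^2(c)}\leq\E\{\Theta^2\}/N$, so $\En_g(Q_N)\les N^2$. By \eqref{eq:summable}, almost surely $F-V=g$ for all large $N$, and then
\begin{equation}
|\En_V(Q_N)^{\frac12}-\En_F(Q_N)^{\frac12}|\les N.
\label{eq:trunc}
\end{equation}
The energy is a squared Hilbert norm, and $\|G_{Q_N}\|_{L^2(c\times c)}\les\log N$. Lemma \ref{lem:rosenthal} therefore gives
\begin{equation*}
\E\{\En_{V-F}(Q_N)\}\les\sum_c\E\{\En_{(V-F)1_c}(Q_N)\}\les N^2\log N\ \E\{\Theta^21_{\Theta>N}\}.
\end{equation*}
Combined with Step 1, this shows that $\E\{\En_F(Q_N)\}/(N^2\log N^2)\to\Sigma/\pi$.

\emph{Step 3: the variance.} For a dyadic subsquare $T$ of $Q_N$ with side $s$ and children $T'$, let $\Delta(T)=\En_F(T)-\sum_{T'}\En_F(T')$. For a cell let $\Delta(c)=\En_F(c)$. Then $\Delta(T)$ is $\F_T$-measurable and $\En_F(Q_N)=\sum_T\Delta(T)$. We claim that
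\begin{equation}
\E\{\Delta(T)^2\}\les s^4+s^2\mu_N.
\label{eq:defect}
\end{equation}
For a cell this is clear. Otherwise, by \eqref{eq:super}, $\Delta(T)=\|\Pi F\|_2^2$ for the linear map $\Pi=\nabla(G_T-\sum_{T'}G_{T'})$. Let $\Gamma=\bigcup\partial T'$, with hitting time $\tau_\Gamma$. The kernel $K=G_T-\sum_{T'}G_{T'}$ satisfies
\begin{equation*}
0\leq K(x,y)=\E_B^x\{G_T(B_{\tau_\Gamma},y)\}\leq\lambda(y):=\frac1\pi\log\frac{2s}{d(y,\Gamma)}.
\end{equation*}
So for each cell $c\subset T$,
\begin{equation*}
\|\Pi(F1_c)\|_2^2=2\int_{c\times c}K(x,y)F(x)F(y)dxdy\les\|\lambda\|_{L^2(c)}\|F\|_{L^2(c)}^2.
\end{equation*}
By scaling, $\sum_c\|\lambda\|_{L^2(c)}^2\les s^2$, and by the Cauchy--Schwarz inequality also $\sum_c\|\lambda\|_{L^2(c)}\les s^2$. The fourth moment bound of Lemma \ref{lem:rosenthal} now gives \eqref{eq:defect}.

There are $N^2/s^2$ dyadic squares of side $s$. By Lemma \ref{lem:rosenthal} and \eqref{eq:defect}, the sum of $\Delta(T)$ over them has variance $\les N^2(s^2+\mu_N)$. Adding the standard deviations of the $O(\log N)$ generations, we get
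\begin{equation*}
\Var\Big(\frac{\En_F(Q_N)}{N^2\log N}\Big)\les\frac1{(\log N)^2}+\frac{\mu_N}{N^2}.
\end{equation*}
By \eqref{eq:summable}, this is summable over the powers of $b$. The Borel--Cantelli lemma and Step 2 show that $\En_V(Q_N)/(N^2\log N^2)\to\Sigma/\pi$ almost surely along these powers. Since $\En_V(Q_N)$ is nondecreasing in $N$, letting $b\downarrow1$ gives the full limit.
\end{proof}

\subsection{Counterexamples}

In both constructions $N_j=e^{j!}$.

\begin{proof}[Proof of Proposition \ref{prop:examples}(a)]
We first record a bound for a centered stationary field $F$ with power spectrum $\hat R_F$. Let $v=(N^{-2}-\Delta)^{-1}F$. Then $\int F\varphi=N^{-2}\int v\varphi+\int\nabla v\cdot\nabla\varphi$, so \eqref{eq:var} and Poincar\'e's inequality give
\begin{equation}
\E\{\en_F(Q_N)\}\les\E\{N^{-2}v(0)^2+|\nabla v(0)|^2\}\les\int\frac{\hat R_F(\xi)}{N^{-2}+|\xi|^2}d\xi.
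\label{eq:spec}
\end{equation}

The function $\hat R$ is nonnegative, bounded and integrable. Let $A_1=\{|\xi|>N_1^{-1}\}$ and $A_j=\{N_j^{-1}<|\xi|\leq N_{j-1}^{-1}\}$ for $j\geq2$. Define the real functions $\phi_j\in L^2$ by $\hat\phi_j=\hat R^{1/2}1_{A_j}$. Take white noises $\mathsf W_j$ and copies $\zeta_j$ of a nonzero centered stationary Gaussian field with smooth compactly supported covariance, all independent. For lengths $\ell_j$ to be chosen, set $\eta_j(y)=\sqrt2\,1_{\zeta_j(y/\ell_j)>0}$ and
\begin{equation*}
V_j(x)=\int\phi_j(x-y)\eta_j(y)\mathsf W_j(dy),\qquad V_j^g(x)=\int\phi_j(x-y)\mathsf W_j(dy).
\end{equation*}
Since $\E\{\eta_j^2\}=1$, both $V=\sum V_j$ and the Gaussian field $V^g=\sum V_j^g$ have covariance $R$. Given all the $\eta_j$, $V(x)$ is Gaussian with variance at most $2R(0)$, so it has all moments. The field $V$ is mixing, being a factor of a product of fields with finite range of dependence.

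For fixed $j$, dominated convergence shows that $\E\{\|V_j-\eta_j(0)V_j^g\|^2_{L^2(Q_{N_j})}\}\to0$ as $\ell_j\to\infty$. We choose $\ell_j$ so that the energy of this difference on $Q_{N_j}$ has mean at most $1$. The fields $V-V_j$ and $V^g-V_j^g$ have power spectrum $\hat R1_{A_j^c}$. By \eqref{eq:spec}, their mean energy densities on $Q_{N_j}$ are $\les\log N_{j-1}=o(\log N_j)$. Hence
\begin{equation*}
\E\{\en_{V-\eta_j(0)V^g}(Q_{N_j})\}=o(\log N_j).
\end{equation*}
Theorem \ref{thm:white} applies to $V^g$. So for $V$ we get $Y_{N_j^2}-\eta_j(0)^2\hat R(0)/\pi\to0$ in probability. As $\eta_j(0)^2$ is uniform on $\{0,2\}$, $Y_n$ does not converge to a constant, and Theorem \ref{thm:main} excludes a normal limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}(b)]
For $j\geq3$, let $\ell_j=\sqrt jN_j$ and let $\Lambda_j$ be independent uniformly shifted copies of $\ell_j\Z^2$. Fix a nonzero $\psi\in C_c^\infty(Q_1)$ and set
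\begin{equation*}
\Psi_j(x)=N_j\sqrt{\log N_j}\sum_{z\in\Lambda_j}\psi\big(N_j^{-\frac23}(x-z)\big),\qquad V_j=-\tfrac12\Delta\Psi_j,\qquad V=\sum_jV_j.
\end{equation*}
Then $V$ is bounded and stationary. By the Borel--Cantelli lemmas, almost surely $\Lambda_j$ meets $Q_{N_j/2}$ for infinitely many $j$, and misses $Q_{N_j/j}$ for all $j\geq j_0$. Fix such a realization, with $j_0$ large.

Let $j$ be large and such that $\Lambda_j$ meets $Q_{N_j/2}$. Testing \eqref{eq:var} with the corresponding bump gives $\en_{V_j}(Q_{N_j})\gtrsim\log N_j$. For $i>j$, $V_i$ vanishes on $Q_{N_j}$. For $i<j$, $\en_{V_i}(Q_{N_j})\leq N_j^{-2}\int_{Q_{N_j}}|\nabla\Psi_i|^2\les\log N_i$. Since $\sum_{i<j}\sqrt{\log N_i}=o(\sqrt{\log N_j})$, we obtain $\limsup Y_n>0$.

Now let $\ell_j\leq\sqrt n<\ell_{j+1}$, fix $L\geq1$, and stop $B$ at its exit time $\tau$ from $D=Q_{L\sqrt n}$. For large $j$, the fields $V_i$ with $i\geq j+2$ vanish on $D$. At most $(L+2)^2$ bumps of $\Psi_{j+1}$ meet $D$. By the formula for hitting probabilities in an annulus, each is hit before $\tau$ with probability $\les\log(Lj)/\log N_{j+1}\to0$.

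For $j_0\leq i\leq j$, the centers of the bumps satisfy $|z|\geq N_i/(2i)$. The logarithmic bound on $G_D(0,\cdot)$ then gives, with constants depending on $L$,
\begin{equation*}
\|\Psi_i\|_\infty^2+\E_B^0\Big\{\int_0^\tau|\nabla\Psi_i(B_s)|^2ds\Big\}\les N_i^2\log N_i\Big(\frac n{\ell_i^2}+\log\frac{i\sqrt n}{N_i}\Big)\les n\log N_i\,\frac{\log i}i.
\end{equation*}
For $i<j_0$ the left side is $O(n)$. The square roots of these bounds sum to $o(\sqrt{n\log n})$ over $i\leq j$. By It\^o's formula and Doob's inequality, $a(n)^{-1}\sup_{t\leq\tau}|\int_0^tV(B_s)ds|\to0$ in $\Pb_B^0$-probability. Letting $L\to\infty$ shows that $X_n\Rightarrow0$.
\end{proof}

\section{Conclusions and discussions}
\label{sec:5}

For stationary planar sceneries satisfying \eqref{eq:moment}, and for normalizations satisfying \eqref{eq:h}, the annealed problem is equivalent to the convergence in law of one explicit quadratic form in $V$. The only possible limits are Brownian motions with an independent random variance, and convergence at a single time already implies convergence of the process. When the limiting variance is constant, the convergence also holds in probability with respect to the scenery, as in \cite{KV}.

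For the almost sure statement we have a sufficient condition only. It covers all sceneries with finite variance and $\rho(r)\to0$, but by Proposition \ref{prop:examples}(b) it is not necessary. That example suggests that an exact almost sure criterion should discard the energy carried by sets of small capacity. We have not treated lattice walks. Dimension two is used in an essential way in Lemma \ref{lem:sobolev}, where the loss is only logarithmic.

\appendix
\section{Technical lemmas}

The first lemma collects forms of the inequalities of Trudinger and of Brezis and Gallouet \cite{BG}.

\begin{lemma}
\label{lem:sobolev}
Let $T$ be a square of side $\ell\leq1$, let $p\geq2$, and let $\bar\varphi$ be the mean of $\varphi\in H^1(T)$. For $f\in L^2(T)$, with norms over $T$ and absolute constants,
\begin{align}
\Big|\int_Tf(\varphi-\bar\varphi)dx\Big|&\les\sqrt p\,\big(\|f\|_1+e^{-p/2}\|f\|_2\big)\|\nabla\varphi\|_2,\label{eq:dual}\\
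\osc_T\varphi&\les\sqrt p\,\|\nabla\varphi\|_2+e^{-p/2}\|\nabla\varphi\|_4,\label{eq:osc}\\
\|\nabla G_Tf\|_4&\les\|f\|_2.\label{eq:L4}
\end{align}
If $\varphi\in H_0^1(T)$, then \eqref{eq:dual} also holds with $\bar\varphi$ omitted.
\end{lemma}

\begin{proof}
By \cite[Lemma 7.16]{GT}, $|\varphi(x)-\bar\varphi|\les\int_T|x-y|^{-1}|\nabla\varphi(y)|dy$. For $\frac1r=\frac12+\frac1p$, the $L^r$ norm of $|x|^{-1}1_{|x|\leq2\ell}$ is $\les\sqrt p\,\ell^{2/p}$. Young's inequality gives
\begin{equation}
\|\varphi-\bar\varphi\|_p\les\sqrt p\,\ell^{\frac2p}\|\nabla\varphi\|_2.
\label{eq:Lp}
\end{equation}
For the conjugate exponent, $\|f\|_{p'}\leq\|f\|_1^{1-2/p}\|f\|_2^{2/p}\leq e(\|f\|_1+e^{-p/2}\|f\|_2)$. This proves \eqref{eq:dual}. If $\varphi\in H_0^1(T)$, then $|\bar\varphi|\les\|\nabla\varphi\|_2$ by Poincar\'e's inequality, so the mean may be omitted.

Let $T'\subset T$ be any square of side $\ell e^{-p}$. By \eqref{eq:Lp}, the mean of $\varphi$ on $T'$ differs from $\bar\varphi$ by at most $|T'|^{-1/p}\|\varphi-\bar\varphi\|_p\les\sqrt p\|\nabla\varphi\|_2$. By Morrey's inequality, $\osc_{T'}\varphi\les e^{-p/2}\|\nabla\varphi\|_4$. This proves \eqref{eq:osc}.

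On the unit square, expansion in sine series gives $\|G_Tf\|_{H^2}\les\|f\|_2$. Sobolev embedding and scaling then give $\|\nabla G_Tf\|_4\les\ell^{1/2}\|f\|_2$.
\end{proof}

The next lemma is a version, for killed Brownian motion, of the maximal inequalities in \cite{KV}.

\begin{lemma}
\label{lem:ito}
Let $D$ be a square with exit time $\tau$, and let $\nu$ be a probability measure on $D$ with $A=\sup_y\int G_D(x,y)\nu(dx)<\infty$. For $f\in L^1(D)$, $\psi\in H_0^1(D)\cap C(\bar D)$, $F\in L^2(D)$ and $b>0$,
\begin{align}
\E_B^\nu\Big\{\int_0^\tau|f(B_s)|ds\Big\}&\leq A\|f\|_1,\label{eq:occ}\\
\Pb_B^\nu\Big(\sup_{t\leq\tau}|\psi(B_t)|>b\Big)&\leq Ab^{-2}\|\nabla\psi\|_2^2,\label{eq:cap}\\
\Pb_B^\nu\Big(\sup_{t\leq\tau}\Big|\int_0^tF(B_s)ds\Big|>b\Big)&\les Ab^{-2}\En_F(D).\label{eq:max}
\end{align}
Moreover $w=G_DF$ is continuous on $\bar D$, and \eqref{eq:decomp} holds with $F$ in place of $U$.
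\end{lemma}

\begin{proof}
The bound \eqref{eq:occ} follows from the definition of $G_D$.

For \eqref{eq:cap} we use classical potential theory, see \cite[Chapters 2 and 4]{FOT}. The probability of hitting a compact set $K\subset D$ at a positive time before $\tau$ is $G_D\mu_K$, where $\mu_K$ is the equilibrium measure. Its mass is the capacity of $K$, which is at most $\frac12\|\nabla\varphi\|_2^2$ for any continuous $\varphi\in H_0^1(D)$ with $\varphi\geq1$ on $K$. Take $K=\{|\psi|\geq b\}$ and $\varphi=|\psi|/b$, and note that $\int G_D\mu_K\,d\nu\leq A\mu_K(K)$.

If $F$ is a finite sine series, \eqref{eq:decomp} is It\^o's formula. In general we approximate $F$ in $L^2$ by such series. The corresponding $w$ converge in $H^2$, hence uniformly, and the two integrals converge by \eqref{eq:occ}. Finally, \eqref{eq:max} follows from \eqref{eq:decomp}, using \eqref{eq:cap} for the boundary terms and Doob's inequality with \eqref{eq:occ} for the martingale.
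\end{proof}

The last lemma is a Rosenthal inequality. The argument with random signs is due to Bradley \cite{Br} and to Bryc and Smole\'nski \cite{BS}.

\begin{lemma}
\label{lem:rosenthal}
Suppose that $\rho(r_0)\leq\frac18$. Let $c$ range over finitely many cells of a square grid of mesh at least $1$, and let $\zeta_c$ be centered $\F_c$-measurable variables in a separable real Hilbert space. Then, with constants depending only on $r_0$,
\begin{equation*}
\E\Big\{\Big|\sum_c\zeta_c\Big|^2\Big\}\les\sum_c\E\{|\zeta_c|^2\},\qquad\E\Big\{\Big|\sum_c\zeta_c\Big|^4\Big\}\les\Big(\sum_c\E\{|\zeta_c|^2\}\Big)^2+\sum_c\E\{|\zeta_c|^4\}.
\end{equation*}
\end{lemma}

\begin{proof}
Splitting the cells into boundedly many classes, we may assume that they are at mutual distance at least $r_0$. Suppose first that the $\zeta_c$ are real. Divide the cells into two groups, with unions $A,A'$ and sums $S,S'$. On $\F_{A'}$-measurable variables, the map $\eta\mapsto\E\{\eta|\F_A\}-\E\{\eta\}$ has norm at most $\frac18$ in $L^2$ and at most $2$ in $L^\infty$. By interpolation its norm in $L^4$ is at most $\frac12$. Conditioning on $\F_A$, we get for $p=2,4$
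\begin{equation*}
\|S-S'\|_p\geq\|S\|_p-\tfrac12\|S'\|_p.
\end{equation*}
Adding the symmetric inequality gives $\|S+S'\|_p\leq4\|S-S'\|_p$. We raise this to the power $p$ and average over all divisions, that is, over independent signs. For $p=2$ this is the first claim. For $p=4$ it gives
\begin{equation}
\E\Big\{\Big|\sum_c\zeta_c\Big|^4\Big\}\les\E\Big\{\Big(\sum_c|\zeta_c|^2\Big)^2\Big\}.
\label{eq:khin}
\end{equation}
Both inequalities extend to finite dimensions, by applying them to $\langle g,\zeta_c\rangle$ and averaging over a standard Gaussian vector $g$. They extend to Hilbert spaces by monotone convergence. The second claim follows from \eqref{eq:khin} and the first claim applied to $|\zeta_c|^2-\E\{|\zeta_c|^2\}$.
\end{proof}

\end{document}
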